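\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shI}{\mathcal{I}}
\newcommand{\shL}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\overline{P}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Canonical models and algebraic spaces]{Which algebraic spaces are canonical models of projective normal surfaces?}
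\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J17, 14J29, 14E30, 14A20}

\begin{abstract}
The canonical model of a proper normal surface of general type can be completed by finitely many points to an algebraic space. Schr\"oer proved that this space is a scheme if the surface is numerically $\QQ$-factorial, and asked whether it can fail to be one. We determine all spaces that arise: they are exactly the proper normal 2-dimensional algebraic spaces with numerically ample canonical class. Over an infinite field, each comes from a projective surface with $2K$ Cartier. Non-schemes occur if and only if the ground field is not algebraic over a finite field, and then already for rational surfaces with one singular point and $p_g=1$. In characteristic zero and dimension at least three, every proper normal algebraic space has the canonical ring of a projective normal variety with $K$ Cartier.
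\end{abstract}

\maketitle

%===========================================================
\section*{Introduction}

Let $X$ be a proper normal surface over a field $k$, with big canonical divisor. Its pluricanonical forms make up the \emph{canonical ring} $R(K_X)$, whose homogeneous spectrum $P(K_X)$ is the \emph{canonical model}. For projective surfaces over algebraically closed fields, the ring is finitely generated if $X$ is Gorenstein (see \cite{Moriyama 2026}, Remark 5.2), $\QQ$-factorial or log canonical \cite{Fujino 2012,Tanaka 2014}, or if $K_X$ is nef and $\QQ$-Cartier \cite{Sakai 1987,Enokizono; Moriyama 2026}. In general it is not \cite{Zariski 1962}, and Sakai \cite{Sakai 1987} and Moriyama \cite{Moriyama 2026} gave $\QQ$-Gorenstein examples.

Schr\"oer \cite{Schroeer 2000,Schroeer 2001} showed that $P(K_X)$ is nevertheless of finite type, and that finitely many points complete it to a proper normal algebraic space $\P(K_X)$. The main result of \cite{Schroeer 2001}, Theorem 5.1, says that $\P(K_X)$ is a scheme if all Weil divisors are numerically $\QQ$-Cartier along a certain part of the stable base locus of $K_X$. This covers surfaces with $p_g=0$ and surfaces with rational singularities. Question 5.10 of that paper asks whether $\P(K_X)$ ever fails to be a scheme. We know of no earlier answer.

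What can be said about $\P(K_X)$ with no hypothesis on the divisors? Its canonical class is numerically ample, and we shall prove that there is no other constraint: \emph{every proper normal 2-dimensional algebraic space with numerically ample canonical class is the compactified canonical model of a projective $\QQ$-Gorenstein surface} (Theorem \ref{classification}). If $k$ is infinite, one can make $2K_X$ Cartier, and the factor two cannot be removed. Thus the canonical rings of projective surfaces of index at most two already exhaust those of all proper normal 2-dimensional algebraic spaces.

This leads to the answer to Schr\"oer's question: \emph{all compactified canonical models over $k$ are schemes if and only if $k$ is algebraic over a finite field}. Over every other field we construct a projective rational surface $X$ such that each morphism from $\P(K_X)$ to a scheme is constant (Theorem \ref{counterexample}). It has a single singular point, canonical index two and $p_g=1$, and $\Cl(X)/\Pic(X)$ has rank one. So the hypothesis of Schr\"oer's theorem cannot be relaxed by even one dimension.

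The method also applies in higher dimensions, about which \cite{Schroeer 2001}, Remark 5.9 inquires. There one can make $K_X$ itself Cartier, granted resolution of singularities (Theorem \ref{higher}). Moreover, from dimension three on the canonical model need not be locally noetherian, and then it has no compactification at all (Theorem \ref{nonnoetherian}).

The main construction refines a device of Schr\"oer (\cite{Schroeer 2017}, Section 1): a divisor becomes projectively contractible after one blows up an ample section of it. In the examples of Sakai and Moriyama, infinitely near points are placed so as to make a particular singularity $\QQ$-Gorenstein. Our contribution is to blow up two disjoint thickened centers, with weights chosen so that the canonical ring is preserved and a prescribed multiple of the canonical class becomes a difference of two Cartier divisors.

Section 1 recalls how the compactified canonical model is obtained. Section 2 contains the main construction, in arbitrary dimension, and Section 3 deduces the classification for surfaces. In Section 4 we give the examples that are not schemes. The last section treats higher dimensions.

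%===========================================================
\section{Canonical models as algebraic spaces}

We work over a field $k$. A \emph{variety} is an integral separated $k$-scheme of finite type, and all algebraic spaces are integral. Borrowing a term from complex geometry, we call a proper normal 2-dimensional algebraic space a \emph{Moishezon surface}. The word \emph{surface} alone refers to a scheme. The results of this section are essentially due to Sakai \cite{Sakai 1984,Sakai 1987} and Schr\"oer \cite{Schroeer 2001}. We include proofs because we need them for algebraic spaces over arbitrary fields.

A \emph{resolution} of a proper normal algebraic space $Z$ is a birational morphism $\pi:Y\ra Z$ from a regular projective variety. By Chow's Lemma \cite{Knutson 1971}, resolutions exist in dimension two \cite{Lipman 1978} and in characteristic zero \cite{Hironaka 1964}. Canonical divisors on birational models are chosen compatibly, so that $K_Z=\pi_*K_Y$. For a Weil divisor $D$ we put
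$$
R(D)=\bigoplus_{m\geq 0}H^0(mD)\quad\text{and}\quad P(D)=\Proj R(D),
$$
and regard sections as rational functions.

On Moishezon surfaces we use Mumford's pull-back and intersection numbers \cite{Mumford 1961}. The pull-back preserves effective divisors and principal divisors. A divisor $D$ is \emph{big} if $\pi^*D$ is big. It is \emph{numerically ample} if $D^2>0$ and $D\cdot C>0$ for all curves $C$. We say that $Z$ is of \emph{general type} if $K_Z$ is big.

\begin{lemma}
\label{rigidity}
Let $f:W\ra X$ and $g:W\ra Z$ be birational morphisms of Moishezon surfaces. If $g$ contracts every curve contracted by $f$, then $g$ factors over $f$.
\end{lemma}

\proof
The fibers of $f$ are connected, so $g$ maps each of them to a point. Hence the image of $W$ in $X\times Z$ is finite and birational over $X$. Since $X$ is normal, this image is the graph of a morphism.
\qed

\medskip
By \cite{Artin 1970}, Corollary 6.12, a negative definite curve on a regular projective surface can be contracted to a Moishezon surface. Passing to a resolution and using the lemma, one gets the same for negative definite curves on Moishezon surfaces. We also need the Zariski--Fujita Theorem \cite{Fujita 1983}: an invertible sheaf on a projective variety is semiample if it is ample on its base locus. The next proof follows Goodman's affineness criterion \cite{Goodman 1969}.

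\begin{proposition}
\label{open embedding}
Let $A$ be a numerically ample Weil divisor on a Moishezon surface $Z$. Then $P(A)$ is an open subspace of $Z$ with finite complement.
\end{proposition}

\proof
Let $\pi:Y\ra Z$ be a resolution with exceptional curve $E$. Choose an effective $\QQ$-divisor $F$ with support $E$ that is negative on each component of $E$. As $\pi^*A$ is big, we may write $\pi^*A\equiv H+G$ with $H$ ample and $G$ effective. For small rational $\epsilon>0$, the divisor $\pi^*A-\epsilon F$ has positive square. It is positive on the curves not in $G$, because $H-\epsilon F$ is ample. It is also positive on the finitely many components of $G$, since these are either exceptional or positive against $\pi^*A$. So $\pi^*A-\epsilon F$ is ample.

For a nonzero $s\in H^0(mA)$ with $m>0$, let $D\sim mA$ be its divisor of zeros and $Z_s\subset Z$ the complement of $D$. By the preceding paragraph, the $Z_s$ cover $Z-\pi(E)$. Moreover $\Gamma(Z_s,\O_Z)=R(A)_{(s)}$ and $Z_s\cap Z_{s'}=Z_{ss'}$. It remains to see that $Z_s$ is affine.

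Let $F'$ be the part of $F$ lying over $D$. For small rational $\delta>0$, the divisor $N=\pi^*D-\delta F'$ is effective with support $\pi^{-1}(D)$, and positive on each component of this support. By the Zariski--Fujita Theorem, a multiple of $N$ is the pull-back of an effective ample divisor $N'$ under a birational morphism $Y\ra Y'$ onto a normal projective surface. The contracted curves are those disjoint from $\pi^{-1}(D)$. Since $A$ is numerically ample, these are precisely the exceptional curves over $Z_s$. Lemma \ref{rigidity} gives a morphism $Y'\ra Z$ that is an isomorphism over $Z_s$. Thus $Z_s=Y'-N'$ is affine.
\qed

\begin{proposition}
\label{model}
Let $X$ be a Moishezon surface of general type. There is a birational morphism $X\ra Z$ of Moishezon surfaces with $K_Z$ numerically ample and $R(K_X)=R(K_Z)$. Up to isomorphism, $Z$ is the only Moishezon surface containing $P(K_X)$ as an open subspace with finite complement.
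\end{proposition}

\proof
Suppose $C\subset X$ is an integral curve with $K_X\cdot C\leq 0$. It is not nef because $K_X$ is big, so $C^2<0$. Its contraction $f:X\ra X'$ satisfies $K_X=f^*K_{X'}+aC$ with $a\geq 0$, whence $R(K_X)=R(K_{X'})$. The rank of the group of Weil divisors modulo numerical equivalence drops. After finitely many such steps we reach a space $Z$ on which $K_Z$ is positive on all curves. Then $K_Z^2>0$, since a multiple of $K_Z$ is effective and nonzero. By Proposition \ref{open embedding}, the space $Z$ contains $P(K_X)$ with finite complement.

If $Z'$ is another such space, let $W$ be the normalized closure of $P(K_X)$ in $Z\times Z'$. Both projections contract exactly the curves in $W-P(K_X)$, so $Z\cong Z'$ by Lemma \ref{rigidity}.
\qed

\medskip
We write $\P(K_X)=Z$. By uniqueness, this is the \emph{compactified canonical model} of \cite{Schroeer 2001}, Theorem 3.5, and it depends only on the ring $R(K_X)$. Over some fields its structure is well known \cite{Artin 1962}:

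\begin{corollary}
\label{finite fields}
If $k$ is algebraic over a finite field, every Moishezon surface $Z$ with numerically ample $K_Z$ is projective and $\QQ$-Gorenstein.
\end{corollary}

\proof
On projective surfaces over such a field, nef and big divisors are semiample (\cite{Keel 1999}, Corollary 0.3, applied after base change to the algebraic closure). So for a resolution $\pi:Y\ra Z$, a multiple of $\pi^*K_Z$ is the pull-back of an ample divisor under a birational morphism onto a normal projective surface. This morphism contracts the same curves as $\pi$, and Lemma \ref{rigidity} identifies the two.
\qed

%===========================================================
\section{Compactifications of prescribed index}
\label{construction}

In this section $k$ is infinite, $Y$ is a regular projective variety of dimension $n\geq 2$, and $E\subset Y$ is a reduced effective divisor with canonical section $e$. Put $U=Y-E$, and fix integers $c\geq 0$ and $r\geq 1$ with $(n,r)\neq(2,1)$. Our aim is a compactification $U\subset X$ with $rK_X$ Cartier, on which all forms from $R(K_Y+cE)$ are regular.

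The assumption on $(n,r)$ means that $r(n-1)-1>0$. So we can choose integers $b$ and $\ell_1,\ell_2>c$ with
\begin{equation}
\label{weights}
b=(r(n-1)-1)\,\ell_1=(r+1)\,\ell_2.
\end{equation}
Next choose a divisor $L_1$ on $Y$, and set
\begin{equation}
\label{difference}
L_2=L_1+rK_Y+bE.
\end{equation}
We take $L_1$ so ample that $L_i$ and $L_i-\ell_iE$ are very ample for $i=1,2$. Finally, choose sections $s_1,\ldots,s_{n-1}\in H^0(L_1)$ and $s_n\in H^0(L_2)$ such that the subschemes
$$
B_1=E\cap\{s_1=\ldots=s_{n-1}=0\}\quad\text{and}\quad B_2=E\cap\{s_n=0\}
$$
are reduced, disjoint, and of pure codimension $n$ and $2$ in $Y$, respectively. General sections will do, because over an infinite field a general hyperplane section of a reduced projective scheme is reduced (\cite{Flenner et al 1999}, Corollary 3.4.14). What follows holds for every choice with these properties.

Consider the ideal sheaves
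$$
\shI_1=(s_1,\ldots,s_{n-1},e^{\ell_1})\quad\text{and}\quad \shI_2=(s_n,e^{\ell_2}),
$$
and let $g:W\ra Y$ be the blowing up of $\shI_1\shI_2$. Write $C_i\subset W$ for the reduced preimage of $B_i$, and $E'\subset W$ for the strict transform of $E$.

\begin{proposition}
\label{blowing up}
The variety $W$ is normal, $\shI_i\O_W=\O_W(-\ell_iC_i)$, and
$$
g^*E=E'+C_1+C_2,\qquad K_W=g^*K_Y+(n-1)\ell_1C_1+\ell_2C_2.
$$
If $n=2$, then $W-E'$ is regular.
\end{proposition}

\proof
The centers are disjoint, so we treat one at a time and drop the index. Near a point of $B$, the ideal $\shI$ is generated by a regular sequence $a_1,\ldots,a_d,e^\ell$, where $d=n-1$ or $d=1$. Hence $W$ is locally a complete intersection in $Y\times\PP^d$, and the exceptional divisor is a $\PP^d$-bundle over the zero scheme of $\shI$. Each generic point of the exceptional divisor lies over a generic point $\eta\in B$, and belongs to the chart with coordinate ring
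$$
\O_{Y,\eta}[u_1,\ldots,u_d]/(a_1-u_1e^\ell,\ldots,a_d-u_de^\ell).
$$
Since $B$ is reduced, $a_1,\ldots,a_d,e$ generate the maximal ideal of $\O_{Y,\eta}$. The quotient of our ring by $e$ is therefore $\kappa(\eta)[u_1,\ldots,u_d]$. So the chart is regular along $e=0$, and $e$ is a uniformizer for the exceptional prime divisor over $\eta$. Being Cohen--Macaulay and regular in codimension one, $W$ is normal.

On this chart $\shI\O_W$ is generated by $e^\ell$. By adjunction, $K_W-g^*K_Y$ is defined there by the Jacobian determinant of the equations with respect to $u_1,\ldots,u_d$, which is $\pm e^{d\ell}$. The three formulas follow. If $n=2$, the chart misses only one point of the exceptional curve over $\eta$, and this point lies on $E'$.
\qed

\medskip
Now consider the Cartier divisors $M_i=g^*L_i-\ell_iC_i$. From (\ref{difference}) and the proposition we get
$$
M_2-M_1=rg^*K_Y+bE'+(b+\ell_1)C_1+(b-\ell_2)C_2.
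$$
By (\ref{weights}) we have $b+\ell_1=r(n-1)\ell_1$ and $b-\ell_2=r\ell_2$. Therefore
\begin{equation}
\label{key}
M_2-M_1=rK_W+bE'.
\end{equation}
It remains to dispose of $E'$.

\begin{proposition}
\label{contraction}
There is a birational morphism $h:W\ra X$ onto a normal projective variety that is an open embedding on $U$, satisfies $\dim h(E')\leq n-2$, and has $M_i\sim h^*A_i$ for certain Cartier divisors $A_1,A_2$ on $X$. If $n=2$, it contracts precisely the components of $E'$.
\end{proposition}

\proof
Consider the vector spaces
\begin{align*}
V_1&=ks_1+\ldots+ks_{n-1}+e^{\ell_1}H^0(L_1-\ell_1E),\\
V_2&=ks_n+e^{\ell_2}H^0(L_2-\ell_2E).
\end{align*}
The space $V_i$ generates $\shI_i\otimes\O_Y(L_i)$, hence also $\O_W(M_i)$. We obtain a morphism $\varphi:W\ra\PP(V_1)\times\PP(V_2)$. Let $h:W\ra X$ be its Stein factorization. Then $X$ is normal and projective, and the $M_i$ come from $X$.

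Since $L_1-\ell_1E$ is very ample, $\varphi$ is an immersion on $U$. So each point of $U$ is isolated in its fiber under $h$. The fibers are connected, and Zariski's Main Theorem shows that $h$ is an open embedding on $U$.

At the generic points of $E$ the ideals $\shI_i$ are trivial, and the sections divisible by $e$ vanish. Hence $\varphi$ maps $E'$ into a subvariety $\PP^{n-2}\times\PP^0$. Finally, if $n=2$, then $M_i$ is positive on each component of $C_i$, so these curves are not contracted.
\qed

\begin{theorem}
\label{compactification}
The normal projective variety $X$ contains $U$ as an open subset, the divisor $rK_X$ is Cartier, and
$$
R(K_Y+cE)\subset R(K_X)\subset R(K_U).
$$
\end{theorem}

\proof
We have $h_*E'=0$ and $h_*K_W=K_X$. Pushing (\ref{key}) forward gives $rK_X\sim A_2-A_1$. Proposition \ref{blowing up} yields
\begin{equation}
\label{inequality}
K_W+cE'\geq g^*(K_Y+cE)+(\ell_1-c)C_1+(\ell_2-c)C_2.
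\end{equation}
Hence $R(K_Y+cE)\subset R(K_W+cE')\subset R(K_X)$. The remaining inclusion is restriction to $U$.
\qed

%===========================================================
\section{The classification for surfaces}

We now apply the construction to the resolution of a Moishezon surface. No positivity of the canonical class is needed for the first result.

\begin{theorem}
\label{realization}
Suppose $k$ is infinite. For every Moishezon surface $Z$ and every $r\geq 2$, there is a birational morphism $f:X\ra Z$ from a normal projective surface such that $rK_X$ is Cartier and $K_X-f^*K_Z$ is effective, with support the whole exceptional curve of $f$. In particular, $R(K_X)=R(K_Z)$.
\end{theorem}

\proof
Let $\pi:Y\ra Z$ be a resolution with reduced exceptional curve $E$. Write $\pi^*K_Z=K_Y+\Delta$, and choose $c\geq 0$ with $\Delta\leq cE$. Section \ref{construction} provides morphisms $g:W\ra Y$ and $h:W\ra X$, with $X$ projective and $rK_X$ Cartier. The morphism $h$ contracts only $E'$, which is also contracted by $\pi g$. By Lemma \ref{rigidity}, there is a morphism $f:X\ra Z$ with $fh=\pi g$. Its exceptional curve is $h(C_1\cup C_2)$.

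We have $f^*K_Z=h_*g^*(K_Y+\Delta)$, so (\ref{inequality}) gives
$$
K_X-f^*K_Z\geq(\ell_1-c)h_*C_1+(\ell_2-c)h_*C_2.
$$
The left side is $f$-exceptional, and $\ell_i>c$. This proves the assertion on the support. Sections of $mK_Z$ pull back to sections of $mf^*K_Z\leq mK_X$, and sections of $mK_X$ push forward to sections of $mK_Z$. Hence the canonical rings agree.
\qed

\medskip
This determines the class of all compactified canonical models, over any field.

\begin{theorem}
\label{classification}
For a Moishezon surface $Z$, the following are equivalent:
\begin{enumerate}
\item[(i)] The canonical class $K_Z$ is numerically ample.
\item[(ii)] $Z\cong\P(K_X)$ for some proper normal surface $X$ of general type.
\item[(iii)] $Z\cong\P(K_X)$ for some projective normal $\QQ$-Gorenstein surface $X$ of general type.
\end{enumerate}
If $k$ is infinite, the surface in {\rm (iii)} can be chosen with $2K_X$ Cartier.
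\end{theorem}

\proof
Clearly (iii) implies (ii), and (ii) implies (i) by Proposition \ref{model}. Assume (i). Then $Z=\P(K_Z)$ by Propositions \ref{open embedding} and \ref{model}. If $k$ is finite, take $X=Z$ and use Corollary \ref{finite fields}. Otherwise, Theorem \ref{realization} gives a projective surface with $2K_X$ Cartier and $R(K_X)=R(K_Z)$. So $X$ is of general type and $\P(K_X)=Z$.
\qed

\begin{remark}
If the exceptional divisor $N=K_X-f^*K_Z$ in Theorem \ref{realization} is nonzero, then $N^2<0$, so some component $C\subset N$ has $K_X\cdot C=N\cdot C<0$. Contracting it and repeating, we see that $f$ is a composition of contractions of $K$-negative curves. So over an infinite field, the minimal model program for projective surfaces of index at most two, run in the category of algebraic spaces, can reach every Moishezon surface. That it can leave the class of $\QQ$-Gorenstein surfaces was shown in \cite{Sakai 1987} and \cite{Moriyama 2026}.
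\end{remark}

%===========================================================
\section{Canonical models that are not schemes}
\label{examples}

Suppose now that $k$ is not algebraic over a finite field, and fix an element $t\in k^\times$ of infinite order. We look for Moishezon surfaces of general type that are far from being schemes. As in the classical examples of noncontractible curves (\cite{Hartshorne 1977}, Chapter V, Example 5.7.3), we blow up points on a plane cubic. Using a triangle keeps everything defined over $k$.

Let $x,y,w$ be coordinates on $\PP^2$, and let $T=T_1+T_2+T_3$ be the triangle with sides $x=0$, $y=0$ and $w=0$. On the three sides we use the coordinates
$$
\lambda=-w/y,\qquad \lambda=-x/w,\qquad \lambda=-y/x,
$$
respectively. The point $\lambda=\infty$ of each side is the point $\lambda=0$ of the next. Hence $\Pic(T)=\ZZ^3\times k^\times$. Here the first projection is the multidegree, and the second is a homomorphism $\lambda:\Pic(T)\ra k^\times$ sending $\O_T(p)$ to $\lambda(p)$ for each smooth rational point $p$. The line $x+y+w=0$ meets each side at $\lambda=1$, so $\lambda(\O_T(1))=1$.

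Fix $q\geq 1$ and add the lines
$$
\Lambda_j:\quad t^jx+y+t^{2j}w=0,\qquad 1\leq j\leq q.
$$
The line $\Lambda_j$ meets $T_1,T_2,T_3$ at $\lambda=t^{-2j},t^j,t^j$. Together with the Vandermonde determinant, this shows that no three of our $d=q+3$ lines are concurrent.

Choose a set $\Sigma$ of nodes of this arrangement, containing no point of $T_1$ and no vertex of $T$. Fix $\nu>d$. On each of the $d$ lines, choose $\nu$ rational points that are not nodes, taking for $\lambda$ positive powers of $t$ on the sides of $T$. Let $Y\ra\PP^2$ be the blowing up of these points and of $\Sigma$. Write $H$ for the pull-back of a line, $G_p$ for the exceptional curve over $p$, and $E$ for the strict transform of the arrangement. We identify $T$ with its strict transform. Note that $\lambda(p)$ is a positive power of $t$ for every blown up point $p\in T$.

\begin{proposition}
\label{no schemes}
The curve $E$ is connected and negative definite, and meets every curve on $Y$. If $\pi:Y\ra Z$ is its contraction, then every $k$-morphism from $Z$ to a scheme is constant.
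\end{proposition}

\proof
All other components of $E$ meet $T_1$, so $E$ is connected. Each component $E_i$ satisfies $E\cdot E_i\leq d-\nu<0$, so $E$ is negative definite.

Suppose an integral curve $C\subset Y$ is disjoint from $E$. It is none of the $G_p$, hence $C\sim aH-\sum m_pG_p$ with $a>0$ and $m_p\geq 0$. Since $\O_T(C)$ is trivial, we have
$$
\sum_{p\in T}m_p=3a>0\quad\text{and}\quad\prod_{p\in T}\lambda(p)^{m_p}=1.
$$
But the product is a positive power of $t$, a contradiction.

So every curve on $Z$ passes through the rational point $z=\pi(E)$. Given a $k$-morphism $\psi:Z\ra S$ to a scheme, choose an affine open neighborhood $V$ of $\psi(z)$. The complement of $\psi^{-1}(V)$ contains no curve, so it is finite. By normality, all regular functions on $\psi^{-1}(V)$ are constant. Thus $\psi$ maps this dense open subset, and hence all of $Z$, to the closed point $\psi(z)$.
\qed

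\medskip
The simplest choice already answers the question.

\begin{proposition}
\label{simple example}
Suppose $\Sigma=\emptyset$. Then $A=\pi_*H$ is numerically ample, $K_Z\sim qA$, and the ring $R(A)$ is not noetherian. In particular, $Z$ is the compactified canonical model of a projective surface.
\end{proposition}

\proof
We have $K_Y+E\sim qH$ and $\pi^*A=H+\frac{1}{\nu-d}E$. The latter divisor is positive on each integral curve not contained in $E$, because such a curve meets $E$. Its square equals $\pi^*A\cdot H>0$. If $R(A)$ were noetherian, the scheme $P(A)$ would be projective, hence equal to $Z$ by Proposition \ref{open embedding}. This contradicts Proposition \ref{no schemes}. The last assertion follows from Theorem \ref{classification}.
\qed

\medskip
With more care, we get an example that is as close as possible to the known positive results.

\begin{theorem}
\label{counterexample}
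Over every field that is not algebraic over a finite field, there is a projective normal rational surface $X$ of general type with the following properties:
\begin{enumerate}
\item[(i)] Every $k$-morphism from $\P(K_X)$ to a scheme is constant. In particular, $\P(K_X)$ is not a scheme.
\item[(ii)] The geometric genus is $p_g=h^0(K_X)=1$.
\item[(iii)] The divisor $2K_X$ is Cartier, and $X$ has exactly one singular point.
\item[(iv)] The group $\Cl(X)/\Pic(X)$ has rank one.
\end{enumerate}
\end{theorem}

\proof
Take $q=4$, $d=7$ and $\nu=14$, and let $\Sigma$ be as large as allowed. Then $E$ consists of the triangle $T$ and four disjoint lines, each attached to $T_1$ at one point. So $\Pic(E)=\ZZ^7\times k^\times$ and $h^1(\O_E)=1$. We have
$$
2K_Y+E\sim H+\sum_{p\notin\Sigma}G_p,
$$
so $Z$ is of general type.

We carry out the proof of Theorem \ref{realization} with $r=2$ and a special choice of sections. Take $L_1$ so ample that, in addition, $H^1(Y,L_i-E)=0$ and $L_i\cdot T_1\geq 2$ for $i=1,2$. The group $\Pic(Y)$ is generated by $H$ and the $G_p$, so $\lambda(\O_T(L_i))\in t^\ZZ$. Choose disjoint reduced divisors $B_1,B_2\subset E$ consisting of smooth rational points, such that $\lambda(p)\in t^\ZZ$ for those points lying on $T$, and such that $B_i$ has the multidegree of $\O_E(L_i)$. By moving two points of $B_i$ on $T_1$, we can give the product of the $\lambda(p)$ any value in $t^\ZZ$ while keeping these conditions. So we may assume $\O_E(B_i)\cong\O_E(L_i)$. Then $B_i$ is cut out by a section of $L_i$ on $Y$, and these are our sections $s_1,s_2$. We obtain a projective rational surface $X$ with $2K_X$ Cartier and $R(K_X)=R(K_Z)$.

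By Proposition \ref{model}, there is a surjection $Z\ra\P(K_Z)=\P(K_X)$. So (i) follows from Proposition \ref{no schemes}.

For (ii), note that $H^0(K_X)=H^0(K_Z)=\bigcup_m H^0(K_Y+mE)$, and consider the exact sequences
$$
0\lra\O_Y(K_Y+mE)\lra\O_Y(K_Y+(m+1)E)\lra\omega_E(mE)\lra 0.
$$
As $h^0(K_Y)=h^1(K_Y)=0$, the case $m=0$ gives $h^0(K_Y+E)=h^0(\omega_E)=1$. For $m\geq 1$, the sheaf $\omega_E(mE)$ has degree at most $d-3+m(d-\nu)<0$ on each component, hence no nonzero sections. Thus $p_g=1$.

By Propositions \ref{blowing up} and \ref{contraction}, the surface $X$ is regular outside the single point $h(E')$. This point is singular, because a regular rational surface has $p_g=0$. This proves (iii).

It remains to check (iv). Blow up each point of $B_i$ and then its successors on the strict transform of the curve $s_i=0$, altogether $\ell_i$ times. The resulting smooth rational surface $\tilde{W}$ dominates $W$ and gives a resolution $\rho:\tilde{W}\ra X$. Its reduced exceptional curve $\tilde{E}$ is a copy of $E$ with chains of smooth rational curves attached at the points of $B_1\cup B_2$. The total transforms of the new exceptional curves restrict to $T$ either trivially or as $\O_T(p)$ with $p\in B_1\cup B_2$. Hence $\lambda$ maps $\Pic(\tilde{W})$ into $t^\ZZ$. Taking exponents and extending $\QQ$-linearly, we get a homomorphism
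$$
\delta:\Cl(X)\lra\QQ,\qquad D\longmapsto\log_t\lambda(\rho^*D|_T).
$$

We claim that $\delta(D)=0$ forces $D$ to be $\QQ$-Cartier. Choose $m>0$ with $m\rho^*D$ integral, and put $\shL=\O_{\tilde{W}}(m\rho^*D)$. This sheaf has degree zero on all components of $\tilde{E}$ and is trivial on $T$, so it is trivial on $\tilde{E}$. By the Leray spectral sequence and Serre duality, $R^1\rho_*\O_{\tilde{W}}$ has length $h^2(\O_X)=1$. For each $j\geq 1$ it surjects onto $H^1(\O_{j\tilde{E}})$, which surjects onto $H^1(\O_{\tilde{E}})=k$. So the last map is bijective. Over the algebraic closure of $k$, the kernel of the homomorphism of Picard schemes $\Pic_{j\tilde{E}}\ra\Pic_{\tilde{E}}$ is smooth and connected (\cite{Bosch et al 1990}, Section 9.2, Proposition 5). Its Lie algebra vanishes, so the kernel is trivial. Therefore $\shL$ is trivial on every $j\tilde{E}$. By the Theorem on Formal Functions, $\shL$ has a section near $\tilde{E}$ without zeros on $\tilde{E}$. Hence $mD$ is Cartier, as claimed.

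So $\Cl(X)/\Pic(X)$ has rank at most one. If the rank were zero, $X$ would be $\QQ$-factorial, and $\P(K_X)$ would be a scheme by \cite{Schroeer 2001}, Theorem 5.1.
\qed

\medskip
Combined with Proposition \ref{model} and Corollary \ref{finite fields}, this settles for which fields the hypothesis in Schr\"oer's theorem can be dropped.

\begin{corollary}
\label{dichotomy}
The space $\P(K_X)$ is a scheme for all proper normal surfaces $X$ of general type over $k$ if and only if $k$ is algebraic over a finite field.
\end{corollary}

\begin{remark}
None of the numbers in Theorem \ref{counterexample} can be lowered. If $p_g=0$, if $X$ is regular, or if $\Cl(X)/\Pic(X)$ has rank zero, then $X$ is numerically $\QQ$-factorial and \cite{Schroeer 2001}, Theorem 5.1 applies. If $X$ is projective with $K_X$ Cartier and $k$ is algebraically closed, then $R(K_X)$ is finitely generated (\cite{Moriyama 2026}, Remark 5.2), so $\P(K_X)$ is projective. This also shows that the case $(n,r)=(2,1)$ has to be excluded in Section \ref{construction}.
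\end{remark}

%===========================================================
\section{Higher dimensions}

In dimension $n\geq 3$, the construction of Section \ref{construction} allows $r=1$. So the exceptional behavior of surfaces with Cartier canonical divisor disappears.

\begin{theorem}
\label{higher}
Suppose $k$ is infinite. Let $Z$ be a proper normal algebraic space of dimension at least three that admits a resolution, as is always the case in characteristic zero. Then there is a normal projective variety $X$, birational to $Z$, with $K_X$ Cartier and $R(K_X)=R(K_Z)$.
\end{theorem}

\proof
Let $\pi:Y\ra Z$ be a resolution, $E$ the sum of the exceptional prime divisors, and $U=Y-E$. Then $U$ and $Z$ are isomorphic in codimension one, so $R(K_U)=R(K_Z)$. In view of Theorem \ref{compactification}, it suffices to find $c$ with $R(K_Z)\subset R(K_Y+cE)$.

Choose an \'etale surjection $Z'\ra Z$ from an affine scheme, and a regular function $a$ on $Z'$, nonzero on each component, with $\dv(a)\geq K_Z|_{Z'}$. For each $\varphi\in H^0(mK_Z)$, the function $a^m\varphi$ is regular on $Z'$, hence on $Y\times_ZZ'$. The latter is \'etale and surjective over $Y$. So the pole orders of $\varphi$ along the components of $E$ are at most $m$ times a constant independent of $\varphi$ and $m$. This gives the desired $c$.
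\qed

\medskip
Canonical rings that are not finitely generated were studied in higher dimensions by Wilson \cite{Wilson 1981}. We show that even the finiteness of the canonical model breaks down. Passing to a cone goes back to Rees \cite{Rees 1958}. No resolution of singularities is needed here.

\begin{theorem}
\label{nonnoetherian}
Suppose $k$ is not algebraic over a finite field, and let $n\geq 3$. There is a normal projective rational variety $X$ of dimension $n$, with $K_X$ Cartier and big, such that $P(K_X)$ is not locally noetherian.
\end{theorem}

\proof
Take $Y,E,H,Z$ and $A$ as in Proposition \ref{simple example}, with $q=n-1$. The surface $S=Y-E$ has $\omega_S\cong\O_S((n-1)H)$. Let $p:U\ra S$ be the total space of the vector bundle $\O_S(H)^{\oplus(n-2)}$. Then $\omega_U\cong p^*\O_S(H)$, and this sheaf has tautological sections $u_1,\ldots,u_{n-2}$. Decomposing by degree along the fibers, we get
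$$
H^0(U,mK_U)=\bigoplus_{\mu}H^0(S,(m-|\mu|)H)\,u^\mu,
$$
where $\mu$ runs over all multi-indices. Now $H^0(S,jH)=H^0(Z,jA)$, which vanishes for $j<0$. Thus $R(K_U)$ is the polynomial ring $R(A)[u_1,\ldots,u_{n-2}]$, with the $u_i$ in degree one.

The variety $U$ is the complement of a reduced divisor $\bar{E}$ in a $\PP^{n-2}$-bundle $\bar{Y}\ra Y$. Since $\pi^*A\leq H+E$, we have $R(A)=R(H+E)$. So the forms coming from $H^0(jA)$ have poles of order at most $cj$ along $\bar{E}$, for some constant $c$. Enlarging $c$, we may assume that the $u_i$ have poles of order at most $c$. Then $R(K_U)=R(K_{\bar{Y}}+c\bar{E})$. Theorem \ref{compactification} gives a normal projective compactification $X$ of $U$ with $K_X$ Cartier and $R(K_X)=R(K_U)$.

This ring has transcendence degree $n+1$, so $K_X$ is big. The affine open subset $u_1\neq 0$ of $P(K_X)$ has coordinate ring isomorphic to $R(A)[u_2,\ldots,u_{n-2}]$, which is not noetherian by Proposition \ref{simple example}.
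\qed

\begin{remark}
Two restrictions remain in our results. We have not bounded the canonical index in Theorem \ref{classification} when $k$ is finite, and in positive characteristic Theorem \ref{higher} assumes a resolution.
\end{remark}

\begin{question}
Is $P(K_X)$ of finite type for every normal projective $\QQ$-factorial threefold $X$?
\end{question}

%===========================================================
\end{document}
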